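\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}

\title[Equivariant Landweber filtrations]{An Equivariant Landweber Filtration Theorem for Abelian Compact Lie Groups}
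\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N22; Secondary 55N91, 14L05, 55R35, 57R85}
\keywords{equivariant Lazard ring, invariant prime ideal, Landweber filtration, Euler class, Conner--Floyd conjecture}

\begin{document}

\begin{abstract}
We prove an equivariant Landweber filtration theorem for abelian compact Lie groups $G$. Every finitely presented comodule over the equivariant Lazard ring $L_G$ has a finite filtration whose quotients are twists of $L_G/\fp$ for invariant primes $\fp$. The main step shows that, for a torus, every invariant prime is generated by a regular sequence, which answers a question of Hausmann and Meier. We work on the stratum of each closed subgroup and glue along Euler classes. As applications, we obtain explicit generators for finite abelian $p$-groups and classify the Serre subcategories closed under twists. Finally, a related gluing argument proves Landweber's conjecture on the projective dimension of $MU_*(BA)$ for finite abelian groups of rank two, and the generalized Conner--Floyd conjecture for $\Z/p^k\times\Z/p^k$.
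\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a finite complex $X$, one would like to assemble $MU_*(X)$ from a short list of standard modules. Two classical theorems make this possible \cite{Lan73,Lan76}. The invariant primes of the Lazard ring $L=MU_*$ are the ideals $I_{p,n}=(p,v_1,\dots,v_{n-1})$, each generated by a regular sequence. Moreover, every finitely presented $MU_*MU$-comodule has a finite filtration by shifts of the modules $L/I_{p,n}$.

For an abelian compact Lie group $G$, the role of $L$ is played by the ring $L_G$ that classifies the equivariant formal group laws of Cole, Greenlees and Kriz \cite{CGK}. Hausmann \cite{Hau} identified it with $\pi_*^GMU_G$. Hausmann and Meier \cite{HM} showed that its invariant primes are certain ideals $I_{B,p,n}$, indexed by a closed subgroup $B$, a prime $p$ and a height $n$, and they determined all inclusions among them. They found generators when $G$ is an elementary abelian $p$-group. These generators do not form a regular sequence, and no regular sequence can replace them. They asked whether every invariant prime is generated by a regular sequence when $G$ is a torus; see the discussion after \cite[Theorem 1.4]{HM}. More recently, Li \cite{Li} proved an equivariant Landweber exact functor theorem by an argument that avoids the need for such generators. In this paper we answer the question of Hausmann and Meier and prove the equivariant filtration theorem.

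The method is adapted from \cite{Li}. Li tests flatness on the stratum of each closed subgroup, where the problem is nonequivariant, and passes between strata using Euler classes and their companion elements. We use the same induction to rule out embedded primes (Lemma~\ref{lem:gluing}). It follows that an Euler class, once the factors belonging to smaller subgroups are divided out, generates a prime ideal. This division is modelled on Drinfeld's construction of level structures \cite{Dri}.

\subsection{Statement of main results}
Let $T$ be a torus. We call $n+\dim T/B$ the \emph{codimension} of $I_{B,p,n}\subset L_T$.

\begin{theorem}[Theorem~\ref{thm:regular}]\label{intro:regular}
Every invariant prime of $L_T$ is generated by a regular sequence whose length is its codimension. If $\fp\subset\fq$ are invariant primes of codimensions $c$ and $c+1<\infty$, then $\fq/\fp$ is a principal ideal.
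\end{theorem}

The generators are explicit. For a finite abelian $p$-group $A$ of rank $r$, the ideal $I_{A,p,n}\subset L_A$ is generated by $I_{p,n}$ and $r$ lifts of $v_n,\dots,v_{n+r-1}$ (Corollary~\ref{cor:explicit}). The elementary abelian case is due to Hausmann and Meier.

A \emph{twist} of a comodule is its tensor product with $MU_*^G(S^W)$, for a virtual complex representation $W$, followed by a shift of degrees.

\begin{theorem}[Equivariant Landweber filtration, Theorem~\ref{thm:filtration}]\label{intro:filtration}
Let $G$ be an abelian compact Lie group. Every finitely presented $(L_G,\Gamma_G)$-comodule has a finite filtration by subcomodules whose quotients are twists of $L_G/I_{B,p,n}$ with $B\le G$ and $n<\infty$.
\end{theorem}

The theorem applies to $MU^G_*(X)$ for every finite $G$-spectrum $X$. It also classifies the Serre subcategories of finitely presented comodules that are closed under twists (Corollary~\ref{cor:serre}).

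Finally, we turn to two older problems in which several strata must be treated at once. Landweber conjectured that the projective dimension of $MU_*(BA)$ is the rank of the finite group $A$. He treated groups with periodic cohomology \cite{Lan71}, and Johnson and Wilson \cite{JW85} treated elementary abelian groups. The Conner--Floyd conjecture \cite{CF}, proved by Ravenel and Wilson \cite{RW}, identifies the annihilator of the toral class of an elementary abelian group. For higher exponent, both problems are already difficult in rank two.

\begin{theorem}[Theorems~\ref{thm:pd} and~\ref{thm:CF}]\label{intro:ranktwo}
If $A$ is a finite abelian group of rank two, then $MU_*(BA)$ has projective dimension two. For $A=\Z/p^k\times\Z/p^k$, the annihilator of the toral class in $BP_2(BA)$ is
\[
(p^k,\ p^{k-1}v_1^{\alpha_1},\ p^{k-2}v_1^{\alpha_2},\ \dots,\ v_1^{\alpha_k}),
\qquad \alpha_m=\frac{p^m+p^{m-1}-2}{p-1}.
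\]
\end{theorem}

The annihilator for $k=2$ goes back to Nakos \cite{Nak}. At $p=2$ the formula is the generalized Conner--Floyd conjecture from the work of Gonz\'alez and Z\'arate on lens spaces \cite{Gon,GZ}. Our proof does not extend to rank three, and we make no claim about Landweber's conjecture there.

\subsection{Outline}
Section~\ref{sec:background} collects the results we quote. In Section~\ref{sec:tori} we prove the gluing lemma and Theorem~\ref{intro:regular}. Section~\ref{sec:filtration} deduces Theorem~\ref{intro:filtration}. Section~\ref{sec:ranktwo} proves Theorem~\ref{intro:ranktwo}; from the earlier sections it needs only Theorem~\ref{thm:Landweber} and Lemma~\ref{lem:acyclic}.

\section{Background on equivariant Lazard rings}\label{sec:background}

Modules and comodules are graded. A comodule is \emph{finitely presented} if its underlying module is. We write $\Gamma_G=\pi_*^G(MU_G\wedge MU_G)$, write characters additively, and denote the Euler class of $\chi\in G^*$ by $e_\chi$. We take $v_n\in L$ to be the coefficient of $x^{p^n}$ in the $p$-series, so that $v_0=p$ and $I_{p,0}=0$.

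Fix a torus $T$. For a closed subgroup $B\le T$, let $J_B=\ker(L_T\to L_B)$, and let $\Phi^B$ be the localization at all $e_\chi$ with $\chi|_B\ne0$. Put $\Phi^BL=\Phi^BL_B$.

\begin{proposition}[{\cite{Com,Hau}, \cite[Propositions 2.25 and 3.11]{HM}}]\label{prop:facts}\leavevmode
\begin{enumerate}
\item $L_B$ is even and free over $L$. For $\chi\in B^*$, restriction induces $L_B/e_\chi\cong L_{\ker\chi}$. If $\chi$ has infinite order, then $e_\chi$ is a non-zero divisor.
\item $(L_B,\Gamma_B)$ is a flat Hopf algebroid, and the ideals $(e_\chi)$ are invariant. Its comodules are the $(L_T,\Gamma_T)$-comodules killed by $J_B$.
\item $\Phi^BL$ is a polynomial algebra over $L$ with some variables inverted. The functor $\Phi^BL\otimes_L-$ is an equivalence from $MU_*MU$-comodules to the $(L_B,\Gamma_B)$-comodules $M$ with $M=\Phi^BM$.
\end{enumerate}
\end{proposition}

By (i), the invariant ideal $K_{B,p,n}=J_B+I_{p,n}L_T$ is generated by a regular sequence of length $n+\dim T/B$: take the Euler classes of a basis of $(T/B)^*$, followed by $v_0,\dots,v_{n-1}$. Define
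\[
I_{B,p,n}=\ker\bigl(L_T\to\Phi^BL/I_{p,n}\bigr),\qquad 0\le n\le\infty.
\]
It contains $K_{B,p,n}$, and the two ideals agree after applying $\Phi^B$. For $n=0$ it does not depend on $p$. When $B\le G\le T$, we use the same name for its image in $L_G$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{HM}}]\label{thm:HM}
The invariant primes of $L_G$ are the $I_{B,p,n}$ with $B\le G$. One has $I_{B,p,n}\subseteq I_{B',p,n'}$ if and only if $B'\le B$, the group $\pi_0(B/B')$ is a $p$-group, and $n'\ge n+\operatorname{rank}\pi_0(B/B')$. Primes of positive height at different $p$ are incomparable.
\end{theorem}

In particular, the codimension increases strictly along proper inclusions of primes of finite height.

\begin{theorem}[Morava, Landweber \cite{Lan73,Lan76}]\label{thm:Landweber}
The primitives of $L/I_{p,n}$ are $\Z$ for $n=0$ and $\mathbb F_p[v_n]$ for $0<n<\infty$, and similarly for $BP_*$. Every finitely presented $MU_*MU$-comodule has a finite filtration by shifts of the comodules $L/I_{p,n}$ with $n<\infty$.
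\end{theorem}

We also use two elementary facts. Closed subgroups satisfy the descending chain condition. The elements of a comodule killed by a finitely generated invariant ideal $K$ form a subcomodule $M[K]$, because the Hopf algebroid is flat. We write $\nu_p$ for the $p$-adic valuation.

\begin{lemma}[Companion elements]\label{lem:companion}
Let $\mu\in T^*$, $m\ge1$ and $n<\infty$, and put $a(m)=p^{n\nu_p(m)}$. Then
\[
e_{m\mu}\equiv e_\mu^{a(m)}d\pmod{I_{p,n}},
\]
where $d$ is congruent modulo $e_\mu$ to an element of $L\setminus I_{p,n}$. For $m=p$ this element can be taken to be $v_n$.
\end{lemma}

\begin{proof}
By pullback it suffices to treat the identity character $\tau$ of the circle $\bbT$. We have $L_\bbT/e_\tau^j\cong L[x]/x^j$, with $e_{m\tau}$ corresponding to $[m](x)$. Modulo $I_{p,n}$, the series $[m](x)$ has order exactly $a(m)$, and its leading coefficient is $v_n$ when $m=p$.
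\end{proof}

For $m=p$, the element $d$ is the class $\psi_p^{(n)}$ of \cite{HM}, from which the exact pairs of zero divisors in \cite{Li} are built.

\section{Regular sequences for tori}\label{sec:tori}

\subsection{The gluing lemma}
We first record two standard facts.

\begin{lemma}\label{lem:acyclic}
Let $z_1,\dots,z_c$ be a regular sequence in a commutative ring $D$.
\begin{enumerate}
\item A module of projective dimension less than $c$ has no nonzero element killed by all the $z_i$.
\item Let $F$ be a complex of projective modules in degrees $0,\dots,c$ whose homology is killed by a power of each $z_i$. Then $H_j(F)=0$ for $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Koszul resolution, the elements in (i) form the module $\Tor_c^D(D/(z),M)$. For (ii), tensoring with $\bigotimes_i(D\to D[z_i^{-1}])$ does not change the homology of $F$. This complex has cohomology only in degree $c$, so $H_*(F)$ is the homology of a complex concentrated in homological degrees at most $0$.
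\end{proof}

\begin{lemma}[Euler gluing]\label{lem:gluing}
Let $M\ne0$ be a subcomodule of a comodule of projective dimension at most $c$ over $L_T$. Then some element of $M$ has as its annihilator an invariant prime of codimension at most $c$.
\end{lemma}

\begin{proof}
Consider the triples $(B,p,n)$ with $M[K_{B,p,n}]\ne0$. The triple $(T,p,0)$ is one of them, and all satisfy $n+\dim T/B\le c$ by Lemma~\ref{lem:acyclic}(i). Choose one with $n$ maximal, and then with $B$ minimal. Put $N=M[K_{B,p,n}]$.

By the choice of $B$, every $e_\chi$ with $\chi|_B\ne0$ acts injectively on $N$. By the choice of $n$, so does $v_n$; if $n=0$, so does every prime number. Thus
\[
N\subseteq\Phi^BN\cong\Phi^BL\otimes_LN_0,
\]
where $N_0$ is a nonzero $MU_*MU$-comodule, killed by $I_{p,n}$, on which the same elements of $L$ act injectively.

Choose a primitive $0\ne z\in N_0$, for instance an element of lowest degree in a finitely generated subcomodule. Its annihilator is an invariant ideal containing $I_{p,n}$. If it were larger, its lowest degree elements modulo $I_{p,n}$ would be primitive. By Theorem~\ref{thm:Landweber}, $z$ would then be killed by a power of $v_n$, or by a nonzero integer if $n=0$. So the annihilator is $I_{p,n}$. Multiplying $1\otimes z$ by suitable Euler classes gives an element of $N$ with annihilator $I_{B,p,n}$.
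\end{proof}

\subsection{Factorization of Euler classes}
Fix $\fp=I_{H,p,n}$ of finite codimension $c$, and let $P$ be the domain $L_T/\fp$. Call an invariant prime $\fq\supset\fp$ of codimension $c+1$ a \emph{divisor} of $P$. By Theorem~\ref{thm:HM} there are two kinds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $I_{B,p,n}$, where $H/B$ is a circle;
\item $I_{B,p,n+1}$, where $H/B$ is a finite cyclic $p$-group, possibly trivial.
\end{enumerate}
When $n=0$, the prime $p$ in (b) is arbitrary.

\begin{proposition}\label{prop:principal}
If $\fp$ is generated by a regular sequence of length $c$, then every divisor of $P$ is a principal ideal of $P$.
\end{proposition}

\begin{proof}
Let $\fq=I_{B,p,n'}$ be a divisor. By induction on $B$, we may assume that the divisors belonging to proper subgroups of $B$ are principal. Let $\lambda$ generate $(H/B)^*$. Put $z=e_\lambda$ if $B\ne H$, and $z=v_n$ if $B=H$. Then $z$ is nonzero in $P$ and generates an invariant ideal. We claim that
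\begin{equation}\label{eq:sandwich}
K_{B,p,n'}\subseteq\fp+(z)\subseteq\fq.
\end{equation}
The only point to check is that $v_n\in e_\lambda P$ when $\lambda\ne0$ has finite order. Let $\chi$ be a multiple of $\lambda$ of order $p$. Lemma~\ref{lem:companion} gives $0=e_{p\chi}=e_\chi^{p^n}d$ in $P$. Since $e_\chi\neq 0$ in the domain $P$, we get $d=0$. Hence $v_n\in e_\chi P\subseteq e_\lambda P$.

Let $\fr\ne\fq$ be a divisor containing $z$. By \eqref{eq:sandwich} and a comparison of codimensions, $\fr=I_{B',p,n'}$ for a proper subgroup $B'$ of finite index in $B$. So there are finitely many such $\fr$, and each is generated by a prime element $\pi_\fr\in P$.

We check that only finitely many powers of $\pi_\fr$ divide $z$. Let $\mu$ generate $(H/B')^*$, and write $\lambda=m\mu$ with $m\ge1$. Apply Lemma~\ref{lem:companion} at height $n'$. By \eqref{eq:sandwich} it gives $e_\mu^ad\in zP$ for some $a\geq 1$ and some $d\notin\fr$. The maximal ideal of the local ring $P_\fr$ is generated by $K_{B',p,n'}$, hence by $e_\mu$ and $z$. So $\pi_\fr^a\in zP_\fr$, and $\pi_\fr^{a+1}$ does not divide $z$.

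We may therefore write
\[
z=fg,\qquad g=\prod_\fr\pi_\fr^{a_\fr},
\]
where $f$ lies in none of the $\fr$. Distinct divisors are incomparable, so $g\notin\fq$ and $f\in\fq$. The ideal $fP$ is invariant, because $fP/zP=(P/zP)[g]$ and $gP$ is a product of invariant ideals. The module $P/fP$ is a quotient of $L_T$ by a regular sequence of length $c+1$.

Suppose that $M=\fq P/fP$ is nonzero. By Lemma~\ref{lem:gluing}, it has an element whose annihilator is an invariant prime of codimension at most $c+1$. This prime contains $\fp$ and $f$, so it is a divisor containing $f$, and hence equals $\fq$. On the other hand, \eqref{eq:sandwich} gives $\Phi^BM=0$. So every element of $M$ is killed by a product of Euler classes that does not lie in $\fq$. This contradiction shows that $\fq P=fP$.
\end{proof}

\subsection{Generators of invariant primes}

\begin{theorem}\label{thm:regular}
Every invariant prime of $L_T$ is generated by a regular sequence whose length is its codimension. If $\fp\subset\fq$ have codimensions $c$ and $c+1<\infty$, then $\fq/\fp$ is principal.
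\end{theorem}

\begin{proof}
We use induction on the codimension. The only prime of codimension zero is $I_{T,p,0}$, which is $0$ by Proposition~\ref{prop:facts}(i). A prime $I_{B,p,n}$ of finite positive codimension is a divisor of $L_T/\fp$ for some $\fp$. Indeed, take $\fp=I_{B,p,n-1}$ if $n>0$, and take $\fp=I_{H,p,0}$ with $H/B$ a circle in $T/B$ if $n=0$. Proposition~\ref{prop:principal} extends the regular sequence for $\fp$ by one element, and it also gives the second assertion.

Finally, $I_{B,p,\infty}$ is the union of the $I_{B,p,n}$. So it is generated by a regular sequence for $I_{B,p,0}$, followed by generators of the ideals $I_{B,p,n+1}/I_{B,p,n}$ for $n\ge0$.
\end{proof}

For $\mu\in H^*$ of infinite order, let $\pi_\mu$ generate the divisor $I_{\ker\mu,p,n}$ of $P$. The class $e_\mu$ generates the maximal ideal of the corresponding local ring. So Lemma~\ref{lem:companion} determines the exponents in the proof of Proposition~\ref{prop:principal}: for $\lambda$ of infinite order, up to a unit,
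\begin{equation}\label{eq:factor}
e_\lambda=\prod_{m\ge1,\ m\mu=\lambda}\pi_\mu^{a(m)}\quad\text{in }P.
\end{equation}

Now let $A=\prod_{i=1}^r\Z/p^{k_i}\subset T=\bbT^r$ with all $k_i\ge1$. Let $\chi_1,\dots,\chi_r$ be the coordinate characters, and put $u_i=p^{k_i-1}\chi_i$. Let $B_i$ be the common kernel of $pu_1,\dots,pu_i$, so that $B_0=T$ and $B_r=A$.

\begin{corollary}\label{cor:explicit}
For $n<\infty$, there are unique elements $f_i\in L_T/I_{B_{i-1},p,n}$ with
\[
e_{pu_i}=f_i\prod_{\beta\in B_{i-1}^*,\ p\beta=0}e_{u_i+\beta}^{p^n}.
\]
The ideal $I_{A,p,n}$ is generated by $I_{p,n}$ and lifts of $f_1,\dots,f_r$. The restriction of $f_i$ to the trivial group is a unit multiple of $v_{n+i-1}$ modulo $I_{p,n+i-1}$.
\end{corollary}

\begin{proof}
If $m\mu=pu_i$ in $B_{i-1}^*$, then $m$ is a power of $p$. If also $m>1$, then $(m/p)\mu=u_i+\beta$ for a unique $\beta$ of order dividing $p$. Since $a(m)=p^na(m/p)$, equation \eqref{eq:factor} shows that $f_i$ exists and is a unit multiple of $\pi_{pu_i}$. This proves the first two assertions.

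By induction on $i$, the image of $I_{B_{i-1},p,n}$ in $L$ is $I_{p,n+i-1}$. There are $p^{i-1}$ characters $\beta$, so $f_i$ has the degree of $v_{n+i-1}$. Its image in $L/I_{p,n+i-1}$ generates an invariant ideal, which is nonzero by Theorem~\ref{thm:HM}. The image is therefore a nonzero primitive, and Theorem~\ref{thm:Landweber} identifies it when $n+i>1$. In the remaining case, $f_1=e_{pu_1}/e_{u_1}$ restricts to $p$.
\end{proof}

For $n=0$, these elements generate the kernel of the fixed point map $L_A\to\Phi^AL$. Restricting to the trivial group recovers, for homotopical bordism, the theorem of Floyd and tom Dieck \cite{Flo,tD} on actions without fixed points.

\section{Landweber filtrations for abelian compact Lie groups}\label{sec:filtration}

Embed $G$ in a torus $T$. Since $J_G$ is finitely generated, an $L_G$-module is finitely presented if and only if it is so over $L_T$. Call a module \emph{perfect} if it has a finite resolution by finitely generated projective $L_T$-modules. If two terms of a short exact sequence are perfect, so is the third. By Theorem~\ref{thm:regular}, every twist of $L_T/I_{B,p,n}$ with $n<\infty$ is perfect.

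Write $M(W)=M\otimes MU_*^T(S^W)$. The inclusions of representation spheres induce multiplication by Euler classes. Hence, as a comodule, $\Phi^BM$ is the filtered colimit of the $M(W)$ over representations $W$ with $W^B=0$.

\begin{theorem}\label{thm:filtration}
Every finitely presented $(L_G,\Gamma_G)$-comodule $M$ has a finite filtration by subcomodules whose quotients are twists of $L_G/I_{B,p,n}$ with $B\le G$ and $n<\infty$.
\end{theorem}

\begin{proof}
By the descending chain condition, we may assume the theorem for all proper closed subgroups of $G$. Write $\Phi^GM\cong\Phi^GL\otimes_LN$. The comodule $N$ is finitely presented, because $\Phi^GL$ is faithfully flat over $L$. We use a second induction, on the length of a Landweber filtration of $N$.

Suppose first that $N=0$. Then $M$ is killed by a product $e_{\chi_1}\cdots e_{\chi_m}$ with each $\chi_i$ nontrivial on $G$. The quotient $M/e_{\chi_1}M$ is a finitely presented comodule for the group $\ker(\chi_1|_G)$. It therefore has a filtration of the required form, and so it is perfect. The kernel of a surjection from a finitely presented module onto a perfect module is finitely presented. Thus $e_{\chi_1}M$ is a finitely presented comodule killed by $e_{\chi_2}\cdots e_{\chi_m}$, and induction on $m$ settles this case.

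Otherwise, let $\Sigma^jL/I_{p,n}\subseteq N$ be the first step of the filtration. It gives an injection of comodules
\[
\Sigma^jL_G/I_{G,p,n}\longrightarrow\Phi^GM.
\]
The source is finitely presented by Theorem~\ref{thm:regular}, so comodule maps out of it commute with filtered colimits. The injection therefore factors through some $M(W)$, and $M$ contains a twist of $L_G/I_{G,p,n}$. The quotient of $M$ by this subcomodule is finitely presented. Applying $\Phi^G$ to the quotient gives $\Phi^GL\otimes_L(N/\Sigma^jL/I_{p,n})$, so the induction applies to it.
\end{proof}

\begin{corollary}\label{cor:serre}\leavevmode
\begin{enumerate}
\item Finitely presented $(L_G,\Gamma_G)$-comodules form an abelian category. Theorem~\ref{thm:filtration} applies to $MU_*^G(X)$ for every finite $G$-spectrum $X$.
\item The Serre subcategories of this category that are closed under twists correspond bijectively to the upward closed sets of invariant primes of finite height.
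\end{enumerate}
\end{corollary}

\begin{proof}
Finitely presented comodules are perfect by Theorem~\ref{thm:filtration}, and they are closed under cokernels and extensions. So they are also closed under images and kernels. Since $MU_*^G(G/B_+)$ is a shift of $L_B$, induction on cells proves (i).

A Serre subcategory $\mathcal S$ closed under twists determines the upward closed set $\{\fp:L_G/\fp\in\mathcal S\}$. By Theorem~\ref{thm:filtration}, this set determines $\mathcal S$. Conversely, an upward closed set $\sigma$ arises from the subcategory of those $M$ with $M_\fq=0$ for every invariant prime $\fq\notin\sigma$ of finite height.
\end{proof}

\section{Bordism of abelian groups of rank two}\label{sec:ranktwo}

Fix a prime $p$ and integers $1\le a\le b$, and put $d=b-a$ and $A=\Z/p^a\times\Z/p^b$. Let $R=BP_*[[x,y]]$ be the graded power series ring with $|x|=|y|=-2$; from now on the $v_i$ are the Hazewinkel generators. For $\chi=(i,j)\in\Z^2$, put $e_\chi=[i](x)+_F[j](y)$. The ring
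\[
S=R/\bigl([p^a](x),[p^b](y)\bigr)=BP^*(BA)
\]
is a quotient by a regular sequence. We will build, by gluing, a quotient of $S$ that sees only the cyclic subgroups of $A$ and still has projective dimension two over $R$.

\subsection{The gluing data}
We use two base changes. The first is $R\to\Zp[x,y]$, which kills $v_1,v_2,\dots$ and makes $F$ additive. We write $\bar I$ for the image of an ideal $I$.

For the second, localize $BP_*$ at the prime ideal $(p)$, and let $\cO$ be the completed strict henselization. It is a discrete valuation ring with uniformizer $p$, flat over $BP_*$. Over $\cO$ the law $F$ has height one and is isomorphic to the multiplicative law. So $S\otimes_R\cO[[x,y]]$ is the group ring $\cO[A^*]$, whose geometric points form the group $A$. For a Galois stable subset $X\subseteq A$, let $\cO(X)$ be the image of $\cO[A^*]$ in the functions on $X$. It is free of rank $|X|$.

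\begin{definition}
A \emph{model} of $X$ is an ideal $I$ with $([p^a](x),[p^b](y))\subseteq I\subseteq(x,y)$ such that $\cO[[x,y]]/I=\cO(X)$, and such that $R/I$ has a resolution of length two by finitely generated projective $R$-modules.
\end{definition}

For a nonempty set $\Sigma\subseteq\Z/p$ with $s$ elements, put
\[
V=\{(\xi,\eta)\in A:\xi\in\langle p\eta\rangle\},\qquad
W_\Sigma=\{(\xi,c\xi)\in A:\ c\bmod p\in\Sigma\}.
\]
The set $V$ and the $p$ sets $W_{\{c\}}$ cover $A$, and any two of them meet only in $0$.

Let $c_0<c_1<\cdots$ be the nonnegative integers whose residues lie in $\Sigma$. Put $g_0=1$ and $g_m=sp^{m-1}$ for $m\geq 1$. The first $g_m$ of the $c_i$ represent each relevant class modulo $p^m$ once. Define the Newton polynomials $N_i$, the series $\theta_m$ and the ideal $I_\Sigma$ by
\[
N_i=\prod_{j<i}\bigl(y-_F[c_j](x)\bigr),\qquad
\theta_m=\frac{[p^a](x)}{[p^m](x)},\qquad
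I_\Sigma=\bigl([p^a](x),\ \theta_mN_{g_m}:0\le m\le a\bigr).
\]
For $0<i<g_a$, let $m(i)$ be the largest $m$ with $g_m\le i$, and put $\vartheta_i=\theta_{m(i)}$. Put $\vartheta_0=[p^a](x)$.

\begin{lemma}\label{lem:newton}
The ideals $(N_i)$, for $0\le i<g_a$, filter $R/I_\Sigma$ with quotients $BP_*[[x]]/\vartheta_i$, and $I_\Sigma$ is a model of $W_\Sigma$. The ideal $\bar I_\Sigma$ contains $p^ax$, $p^ay$ and $p^{a-m}G_m$ for $1\le m\le a$, where $G_m=\prod_{j<g_m}(y-c_jx)$.
\end{lemma}

\begin{proof}
The module $R/(N_{g_a})$ is free over $BP_*[[x]]$ on the $N_i$ with $i<g_a$. The image of $I_\Sigma$ in it is spanned by the $\vartheta_iN_i$. This gives the filtration. Each of its quotients is a quotient of $R$ by a regular sequence of length two, which gives the resolution.

The generators of $I_\Sigma$ vanish on $W_\Sigma$. Over $\cO$, the $i$-th quotient is free, and its rank is the number of points on the line $\eta=c_i\xi$ that lie on no earlier line. Hence $\cO[[x,y]]/I_\Sigma=\cO(W_\Sigma)$. The statement on $\bar I_\Sigma$ is read off from the generators.

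It remains to see that $[p^b](y)\in I_\Sigma$. We show that $I_\Sigma$ is the intersection of the ideals $(y-_F[c_i](x),[p^a](x))$. It lies in each of them, because $N_{g_m}$ is divisible by $[p^m](x)$ on each line. Conversely, for $i>0$, the restriction of $N_i$ to the $i$-th line is a product of divisors of $[p^{m(i)}](x)$. This series is a non-zero divisor modulo $\theta_{m(i)}$, since $\theta_m\equiv p^{a-m}$ modulo $[p^m](x)$ and $[p^m](x)$ is nonzero modulo $p$. So an element of the intersection that lies in $I_\Sigma+(N_i)$ lies in $I_\Sigma+(N_{i+1})$. The same holds trivially for $i=0$.
\end{proof}

Let $\delta(X)$ be the valuation of the determinant obtained by evaluating a basis of $\cO(X)$ at the points of $X$, normalized so that $p$ has valuation $1$. Put
\[
n_m=\bigl(1+d(p-1)\bigr)p^{m-1}.
\]

\begin{lemma}\label{lem:length}
We have $\delta(V\cup W_\Sigma)-\delta(V)-\delta(W_\Sigma)=\sum_{m=1}^a(n_mg_m-1)$.
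\end{lemma}

\begin{proof}
Put $\gamma=\sum_{m=1}^ap^{2m-2}$ and $w=(p-1)\gamma$. Then $W_\Sigma\setminus0$ has $sw$ points, and $p^{2a}=1+(p+1)w$.

The Newton basis of Lemma~\ref{lem:newton} gives a block triangular evaluation matrix. For $W_\Sigma\setminus0$ one replaces $\vartheta_0$ by $\theta_0$, so $\delta(W_\Sigma)=\delta(W_\Sigma\setminus0)+a$. The number $\delta(W_\Sigma\setminus0)$ has two parts. One comes from the rings $\cO[[x]]/\theta_m$, and is linear in $s$. The other is the sum of the valuations of the differences of pairs of points with the same first coordinate. Consider the pairs that lie in different sets $W_{\{c\}}$. Over each of the $p^m-p^{m-1}$ points $\xi$ of order $p^m$ there are $\binom s2p^{2m-2}$ of them, each of valuation $1/(p^m-p^{m-1})$. Hence
\[
\delta(W_\Sigma\setminus0)=D(s):=s\delta_1+\tbinom s2\gamma,
\]
where $\delta_1$ depends only on $p$ and $a$.

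Next, $\delta(X)$ is the least valuation of a maximal minor in the rows $X$ of the character table of $A$. The inverse of the table is its conjugate transpose divided by $|A|$. Jacobi's identity for complementary minors therefore gives
\[
\delta(A\setminus X)=\delta(X)+\bigl(\tfrac12|A|-|X|\bigr)(a+b).
\]
Thus $\delta(V\cup W_\Sigma)=D(p-s)+(\frac12|A|-(p-s)w)(a+b)$, and the same formula with $s=0$ gives $\delta(V)$.

When $d=0$, exchanging the coordinates takes $V$ to $W_{\{0\}}$, so $\delta(V)=\delta_1+a$. Comparing the two expressions gives $2\delta_1=2aw-p\gamma$. For general $d$, the quantity in the lemma is now
\[
D(p-s)-D(p)-D(s)+sw(2a+d)-a=s\bigl((2a+d-1)w-2\delta_1\bigr)-a=s(dw+\gamma)-a.
\]
This equals $\sum_m(n_mg_m-1)$.
\end{proof}

\subsection{Gluing the cyclic subgroups}
Call a model $I$ of $V$ \emph{good} if it satisfies two conditions:
\begin{itemize}
\item it contains a product of classes $e_{(i,j)}$ with $p\nmid i$ and $p\mid j$;
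\item for $1\le m\le a$, the ideal $\bar I$ contains $p^{a-m}F_m$, where $F_m$ is homogeneous and $F_m\equiv x^{n_m}$ modulo $p$.
\end{itemize}

\begin{lemma}\label{lem:glue2}
If $I$ is a good model of $V$, then $I\cap I_\Sigma$ is a model of $V\cup W_\Sigma$, and $\overline{I\cap I_\Sigma}=\bar I\cap\bar I_\Sigma$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\begin{equation}\label{eq:MV}
0\to R/(I\cap I_\Sigma)\to R/I\oplus R/I_\Sigma\to Q\to0,\qquad Q=R/(I+I_\Sigma).
\end{equation}
The product of Euler classes in $I$ and the element $N_{g_a}\in I_\Sigma$ have leading forms that are coprime modulo $p$. So $Q$ is killed by a power of $(x,y)$, and is finitely generated over $BP_*$. Write $Q=BP_*\oplus Q_+$ with $Q_+=(x,y)Q$. The length of $Q_+\otimes_{BP_*}\cO$ is $\ell=\sum_m(n_mg_m-1)$, by Lemma~\ref{lem:length}.

The group $\bar Q_+=Q_+\otimes_{BP_*}\Zp$ is killed by $p^a$. Its layer $p^{a-m}\bar Q_+/p^{a-m+1}\bar Q_+$ is a quotient of the augmentation ideal of
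\begin{equation}\label{eq:layer}
\mathbb F_p[x,y]/(x^{n_m},G_m),
\end{equation}
which has dimension $n_mg_m-1$. So $\bar Q_+$ has length at most $\ell$.

Write $\bar Q_+=\bigoplus_i\Z/p^{s_i}$, and lift homogeneous generators to generators $z_i$ of $Q_+$. Each $p^{s_i}z_i$ is a combination of generators of lower degree. Let $Q'$ be the $BP_*$-module presented by just these relations. It has a filtration by $\sum s_i\le\ell$ shifts of $BP_*/p$, so it embeds in $Q'\otimes\cO$, which has length $\sum s_i$. The surjection $Q'\to Q_+$ must therefore become an isomorphism over $\cO$, and hence is an isomorphism. In particular, the $m$-th layer of $\bar Q_+$ is the whole augmentation ideal of \eqref{eq:layer}.

Since $x$ and $y$ lower degrees, filtering $Q_+$ by the degrees of the generators gives $R$-submodules. So $Q$ has a finite filtration by shifts of $R/(x,y)$ and $R/(p,x,y)$. It follows that $Q$ has a finite free resolution of length at most three. It also follows that $\Tor_1^R(Q,-)$ vanishes on $\cO[[x,y]]$ and on $\Zp[x,y]$. All the assertions now follow from \eqref{eq:MV}.
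\end{proof}

\begin{proposition}\label{prop:model}
The set $A$ has a model that contains a product of classes $e_\chi$ with $\chi\notin p\Z^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:glue2} with $\Sigma=\Z/p$, it suffices to find a good model of $V$. We use induction on $d$. For $d=0$, take $I_{\{0\}}$ with $x$ and $y$ exchanged.

Let $I$ be a good model for $d$, and take $\Sigma=(\Z/p)^\times$. Then $I'=I\cap I_\Sigma$ is a model of $\{(\xi,\eta):\xi\in\langle\eta\rangle\}$. It contains a product of classes $e_{(i,j)}$ with $p\nmid i$, and $\bar I'$ contains $p^{a-m}F_mG_m$.

Let $I''$ be the ideal generated by the image of $I'$ under the substitution $y\mapsto[p](y)$. The resolution of $R/I'$ stays exact under this base change. This follows from Lemma~\ref{lem:acyclic}(ii), since $[p^a](x)$ and $[p^{b+1}](y)$ act null-homotopically on the new complex. Over $\cO$ the substitution is finite and flat. So $I''$ is a model of the set $V$ for $d+1$. It is good, because $(F_mG_m)(x,py)$ is congruent modulo $p$ to a unit times $x^{n_m+(p-1)p^{m-1}}$.
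\end{proof}

\subsection{Projective dimension and the toral class}
The Gysin sequence presents $C_a=\widetilde{BP}_*(B\Z/p^a)$ as the cokernel of the injective map $[p^a](x)$ on the free module $BP_*(\mathbb{CP}^\infty)$. Hence, up to a shift,
\[
C_a\otimes_{BP_*}C_b=S\otimes_RE,\qquad E=R/(x^\infty,y^\infty).
\]
The \emph{toral class} is the product of the two bottom classes, and corresponds to $1/xy$. Landweber's K\"unneth sequence \cite{Lan66} reads
\begin{equation}\label{eq:kunneth}
0\to C_a\otimes C_b\to\widetilde{BP}_*(B\Z/p^a\wedge B\Z/p^b)\to\Sigma\Tor_1(C_a,C_b)\to0.
\end{equation}

\begin{theorem}\label{thm:pd}
For every finite abelian group $A$ of rank two, $MU_*(BA)$ has projective dimension two.
\end{theorem}

\begin{proof}
The projective dimension can be computed one prime at a time with $BP$ \cite{JW73}, and cyclic groups give dimension at most one. So let $A=\Z/p^a\times\Z/p^b$. Let $I$ be the model from Proposition~\ref{prop:model}, and put $K=\ker(S\to R/I)$.

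We use linkage, as in \cite{PS}. The three modules $K$, $S$ and $R/I$ have finitely generated projective resolutions of length two. On $S$-modules, $\Ext^j_R(-,R)$ vanishes for $j<2$ and is $\Hom_R(-,S)$ for $j=2$, up to a shift. Dualizing therefore gives an exact sequence
\[
0\to\ann_S(I)\to S\to M\to0,
\]
where $M$ is resolved by the dual $P_\bullet$ of the resolution of $K$. Write $M/(x,y)M=BP_*/\fa$.

The element $[p^a](x)[p^b](y)/xy$ of $S$ is killed by $(x,y)$, hence by $I$. So $p^{a+b}\in\fa$. Over $\cO[[x,y]]$, the resolutions of $S$ and $R/I$ stay exact by Lemma~\ref{lem:acyclic}(ii), and both resolve $\cO(A)$. Thus $P_\bullet$ becomes acyclic there, and $\fa\not\subseteq(p)$. So $\fa$ contains a regular sequence of length two.

The ideal $\fa$ kills the homology of $P_\bullet/(x,y)$. By Lemma~\ref{lem:acyclic}(ii), this complex resolves $BP_*/\fa$. Hence $BP_*/\fa$ has projective dimension at most two, and $\Tor_j^R(M,BP_*)=0$ for $j>0$.

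For $\chi\notin p\Z^2$, the class $e_\chi$ is part of a coordinate system, so it acts surjectively on $E$. A product of such classes kills $\ann_S(I)$. Therefore $\ann_S(I)\otimes_RE=0$, and $C_a\otimes C_b=M\otimes_RE$. The module $E$ has an increasing exhaustive filtration by shifts of $BP_*$, beginning with $1/xy$. By the vanishing of $\Tor$, the module $C_a\otimes C_b$ has such a filtration by shifts of $BP_*/\fa$. So it has projective dimension at most two, and \emph{the annihilator of the toral class is $\fa$}.

The tensor product of the two Gysin resolutions is a complex $D_2\to D_1\to D_0$ of free modules, with $D_2\to D_1$ injective. We have just shown that $\ker(D_1\to D_0)$ is projective. So $\Tor_1(C_a,C_b)$ has projective dimension at most one. By \eqref{eq:kunneth} and the stable splitting of a product, $BP_*(BA)$ has projective dimension at most two. The toral class is nonzero in ordinary homology, so Lemma~\ref{lem:acyclic}(i) gives equality.
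\end{proof}

For the last step we quote a consequence of the computation of $H^0M^1_1$ in \cite[\S5]{MRW}; see also \cite[Theorem 5.2.13]{Rav}. Up to a unit, a nonzero primitive of positive degree in $BP_*/(p,v_1^\infty)$ has the form
\begin{equation}\label{eq:MRW}
v_2^c/v_1^j+(\text{terms with smaller pole}),\qquad c>0,\quad 0<j<(p+1)p^{\nu_p(c)}.
\end{equation}

\begin{theorem}\label{thm:CF}
If $a=b=k$, then $\fa=(p^k,p^{k-1}v_1^{\alpha_1},\dots,v_1^{\alpha_k})$, where $\alpha_m=(p^m+p^{m-1}-2)/(p-1)$.
\end{theorem}

\begin{proof}
We first compute $\fa$ modulo $(v_2,v_3,\dots)$. For an $R$-module $N$, let $h(N)$ be the alternating sum of the length series of the modules $\Tor^R_*(N,\Zp[x,y])$, where $t$ records the degree of $x$. A subscript $+$ denotes the ideal $(x,y)$ of a quotient ring of $R$. The Koszul complex on $p^kx,p^ky$ and Lemma~\ref{lem:newton} give
\[
h(S_+)=\sum_{m=1}^k\Bigl(\frac{1-t^2}{(1-t)^2}-1\Bigr),\qquad
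h\bigl((R/I_\Sigma)_+\bigr)=\sum_{m=1}^k\Bigl(\frac{1-t^{g_m}}{(1-t)^2}-1\Bigr).
\]
The model $I$ is glued from two Newton models, with $g_m=p^{m-1}$ and $g_m=p^m$. By \eqref{eq:MV} and \eqref{eq:layer}, the series $h((R/I)_+)$ is given by the second formula with $p^m+p^{m-1}$ in place of $g_m$. Therefore
\[
(1-t)^2h(K)=\sum_{m=1}^k\bigl(t^{p^m+p^{m-1}}-t^2\bigr).
\]
The left side is the Euler characteristic of $\Tor_*^R(K,\Zp)$. Dualizing a complex over $\Zp$ with finite homology changes the sign and replaces $t$ by $t^{-1}$. The identification $\Ext^2_R(S,R)\cong S$ contributes a factor $t^2$. So the Euler characteristic of $\Tor^R_*(M,\Zp)=\Tor_*^{BP_*}(BP_*/\fa,\Zp)$ is
\[
\sum_{m=1}^k(1-\tau^{\alpha_m}),
\]
where $\tau=t^{1-p}$ records the degree of $v_1$.

The ideal $\fa$ is the annihilator of a primitive, so it is invariant. It contains a power of $p$ and is not contained in $(p)$, so it contains a power of $v_1$. By Lemma~\ref{lem:acyclic}(ii), the resolution of $BP_*/\fa$ stays exact over $\Zp[v_1]$. The quotient of $\Zp[v_1]$ by the image of $\fa$ thus has length series $\sum_m(1-\tau^{\alpha_m})/(1-\tau)$. This determines the image: it is the ideal in the statement. By the vanishing of $\Tor_1$, lifts of its generators generate $\fa$. So $\fa$ is generated by $p^k$ and elements
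\[
p^{k-m}v_1^{\alpha_m}+z_m,\qquad z_m\in(v_2,v_3,\dots),\quad 1\le m\le k.
\]

Suppose inductively that $z_1=\dots=z_{m-1}=0$, and let $\fb$ be generated by $p^k$ and the first $m-1$ of these elements. Then $\fb$ agrees with $\fa$ below the degree of $v_1^{\alpha_m}$. So $\fb$ is invariant, and $p^{k-m}v_1^{\alpha_m}+z_m$ is primitive modulo $\fb$. The monomial $p^{k-m}v_1^{\alpha_m}$ is also primitive modulo $\fb$, because $\eta_R(v_1)=v_1+pt_1$ and $\alpha_m-i\ge\alpha_{m-i}$ for $0<i<m$. Hence $z_m$ is primitive in $BP_*/\fb$. It suffices to show that it vanishes there.

If it does not, it gives a nonzero primitive in $(v_2,v_3,\dots)$ in one of the $p$-adic layers of $BP_*/\fb$. Such a layer is $BP_*/p$, or $BP_*/(p,v_1^{\alpha_l})$ with $1\le l<m$. The first case contradicts Theorem~\ref{thm:Landweber}. In the second case, divide by $v_1^{\alpha_l}$ to obtain an element of the form \eqref{eq:MRW}, with $j\le\alpha_l$ and
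\[
(p+1)c-j=\alpha_m-\alpha_l=(p+1)(p^{l-1}+\dots+p^{m-2}).
\]
Thus $j=(p+1)j'$ for an integer $j'\equiv c\pmod{p^{l-1}}$. Since $\alpha_l=1+(p+1)(p^{l-1}-1)/(p-1)$, we have $0<j'<p^{l-1}$. It follows that $\nu_p(j')=\nu_p(c)$, and so $j\ge(p+1)p^{\nu_p(c)}$. This contradicts \eqref{eq:MRW}.
\end{proof}

\end{document}
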